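# The real zeros of Mittag-Leffler functions: Wiman's problem and complete monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the parameters for which the Mittag-Leffler function $E_{\alpha,\beta}$ has only real zeros. For $\alpha>2$ there are analytic curves $B_1(\alpha)<B_2(\alpha)<\cdots$ such that $E_{\alpha,\beta}$ has exactly $2\,\#\{k:B_k(\alpha)<\beta\}$ non-real zeros. We locate all real zeros and find all multiple ones. We deduce that, for $\alpha>2$, the function $1/E_{\alpha,\beta}$ is completely monotone if and only if $\beta\le B_1(\alpha)$, and we prove a conjecture of Garrappa, Gerhold, Popolizio and Simon.

## 1. Introduction

Let
$$E_{\alpha,\beta}(z)=\sum_{n\ge0}\frac{z^n}{\Gamma(\beta+\alpha n)},\qquad \alpha,\beta>0.$$
Zeros are counted with multiplicity. "CM" means completely monotone on $(0,\infty)$.

### Previous results

Wiman [16] asserted in 1905 that all zeros of $E_{\alpha,1}$ are negative and simple when $\alpha\ge2$. Pólya [10] proved this for integer $\alpha$. The general problem, studied by Ostrovskii and Peresyolkova [9], is to find all pairs $(\alpha,\beta)$ with this property. The following was known (see [2, 12]).

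- For $\alpha<2$ there are infinitely many non-real zeros, unless $\alpha=\beta=1$.
- For $\alpha=2$ all zeros are real if and only if $\beta\le3$.
- For $\alpha>2$ all zeros are real and simple if $\beta\le2\alpha-1$. This is due to Popov and Sedletskii [12, Theorem 3.1.1]; see also [11]. The range $\alpha\ge4$, $\beta\le2\alpha$ is also recorded in [2].
- Newton's inequality forces non-real zeros when $\Gamma(\beta)\Gamma(\beta+2\alpha)\le2\Gamma(\beta+\alpha)^2$. For large $\alpha$ this means $\beta\gtrsim\alpha^2/\log2$.

Numerical work [5] suggests a single boundary curve. The problem is stated as open in [2, Remark 2(b)]; see also [3, §4.6]. Garrappa, Gerhold, Popolizio and Simon [2] also ask when $1/E_{\alpha,\beta}$ is CM. They conjecture that, for $\alpha>2$, the inequality $|E_{\alpha,\beta}(z)|\ge E_{\alpha,\beta}(\Re z)$ holds on $\mathbb C$ exactly when all zeros are real.

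### New results

Put $\theta=\pi/\alpha$, $a=\cos\theta$, $\omega=\sin\theta$, and
$$y_\beta(x)=x^{\beta-1}E_{\alpha,\beta}(-x^\alpha),\qquad \xi_n(\beta)=\frac\theta\omega(\beta-1+n\alpha).$$
The real zeros of $E_{\alpha,\beta}$ correspond to the positive zeros of $y_\beta$. For $k\ge1$ we call $I_k(\beta)=(\xi_{2k-2},\xi_{2k})$ the $k$-th *cell*.

**Theorem 1.** *Let $\alpha>2$. There are numbers $\alpha<B_1(\alpha)<B_2(\alpha)<\cdots$, tending to infinity, such that the following hold for every $\beta>0$.*

*(a) $E_{\alpha,\beta}$ has exactly $2\,\#\{k:B_k<\beta\}$ non-real zeros.*

*(b) All real zeros are simple unless $\beta$ is one of the $B_k$. In that case the real zero nearest the origin is double and the others are simple.*

*(c) If $\beta\ge1$, every positive zero of $y_\beta$ lies in a cell. The cell $I_k$ contains two simple zeros if $\beta<B_k$, one double zero if $\beta=B_k$, and no zero if $\beta>B_k$.*

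Thus all zeros are negative and simple if and only if $\beta<B_1(\alpha)$. For $\beta\ge1$ this reduces to a sign test:
$$\text{all zeros are negative and simple}\iff E_{\alpha,\beta}(-t)<0\ \text{ for some } t\in(0,\xi_2^\alpha). \tag{1}$$
For example, the first seven terms of the series for $\Gamma(12)E_{4,12}(-90000)$ sum to less than $-0.001$, and the remainder is negative. So $E_{4,\beta}$ has only real zeros for every $\beta\le12$.

The number $B_k$ is the unique $\beta\ge1$ for which $y_\beta=y_\beta'=0$ has a solution in $I_k$. We have no closed form for it, but we can describe it using the partial theta function $\Theta(q,w)=\sum_{n\ge0}q^{n(n+1)/2}w^n$. By [7, 8], the $q\in(0,1)$ for which $\Theta(q,\cdot)$ has a multiple real zero form a sequence $q_1=0.3092493\ldots<q_2<\cdots$. For $q=q_k$ there is exactly one such zero $w_k$, and it is negative and double.

**Theorem 2.** *(a) Each $B_k$ is real-analytic on $(2,\infty)$, and $B_k(\alpha)/\alpha$ is strictly increasing. Each $B_k$ continues analytically across $\alpha=2$, with $B_k(2)=3$.*

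*(b) One has $B_1(\alpha)>\alpha^2/\log4-\alpha$. As $\alpha\to\infty$,*
$$B_k(\alpha)=\frac{\alpha^2}{\log(1/q_k)}-d_k\alpha+O(1),\qquad d_k=1+\frac{w_k\,\partial_w^3\Theta(q_k,w_k)}{3\,\partial_w^2\Theta(q_k,w_k)}.$$
*Numerically, $1/\log(1/q_1)\approx0.85207$ and $d_1\approx0.611$.*

*(c) For $\alpha<2$ close to $2$, the function $s^{\alpha-\beta}/(1+s^\alpha)$ is CM (equivalently, $E_{\alpha,\beta}\ge0$ on $\mathbb R$) if and only if $\beta\ge B_1(\alpha)$.*

By (c), the boundary in Wiman's problem is the analytic continuation of the positivity boundary studied for $\alpha<2$ in [13] and [12, Chapter 6].

**Theorem 3.** *For $\alpha>2$ and $\beta>0$ the following are equivalent:*

1. *$\beta\le B_1(\alpha)$;*
2. *all zeros of $E_{\alpha,\beta}$ are real;*
3. *$1/E_{\alpha,\beta}$ is CM;*
4. *$|E_{\alpha,\beta}(z)|\ge E_{\alpha,\beta}(\Re z)$ for all $z\in\mathbb C$.*

### Method and credits

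The main step is to show that a zero in one cell forces a negative value in the next cell. A multiple zero must then be the first zero. At a first zero, fractional integration determines the sign of $\partial_\beta y_\beta$.

For $2<\alpha<3$ we start from the principle of Simon's paper [14]: removing the exponential terms from a Mittag-Leffler function leaves a CM function. We turn this CM function into a self-decomposable law and use its unimodality. For $\alpha\ge3$ we use explicit estimates.

The test points $\xi_n$, and the use of a dominant term for small $x$ and of residues for large $x$, follow Popov and Sedletskii [12]. Lemma 4 below is essentially theirs. Theorem 1 parallels Kostov's theorem [7] on $\Theta$. The analogous problem for the Le Roy function was recently solved by a different method in [6].

## 2. Preliminaries

Unless stated otherwise, $\alpha>2$. Write
$$p_d(x)=\frac{x^d}{\Gamma(d+1)},\qquad \Phi_\beta(x)=\omega x-\theta(\beta-1).$$
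Then $y_\beta=\sum_{n\ge0}(-1)^np_{\beta-1+n\alpha}$ and $\Phi_\beta(\xi_n)=n\pi$. The Laplace transform of $y_\beta$ is $s^{\alpha-\beta}/(1+s^\alpha)$. For $h>0$,
$$y_{\beta+1}'=y_\beta,\qquad y_{\beta+\alpha}=p_{\beta-1}-y_\beta,\qquad y_{\beta+h}(x)=\frac1{\Gamma(h)}\int_0^x(x-t)^{h-1}y_\beta(t)\,dt. \tag{2}$$
Dividing the last identity by $h$ and letting $h\downarrow0$ gives
$$y_\beta(x)=0\quad\Longrightarrow\quad\partial_\beta y_\beta(x)=\int_0^x\frac{y_\beta(t)}{x-t}\,dt. \tag{3}$$

Since $\Gamma$ is log-convex, for any $\alpha>1$ the ratio $\Gamma(v+\alpha)/\Gamma(v)$ is strictly increasing in $v>0$, and
$$v^\alpha\le\frac{\Gamma(v+\alpha)}{\Gamma(v)}\le(v+\alpha-1)^\alpha. \tag{4}$$
For $x\le\beta$ the terms of the alternating series for $y_\beta$ therefore decrease, so
$$y_\beta>0\quad\text{on }(0,\beta]. \tag{5}$$
Also $\theta/(\theta-\omega)>6/\theta^2>\alpha^2/2$, which gives
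$$\xi_0(\beta)\le\beta\quad\text{whenever }\beta\le\alpha^2/2. \tag{6}$$

Set $c=\beta-\alpha-1$, $c_+=\max(c,0)$ and $X_\alpha=\max(\alpha,\alpha^2/8)$.

**Lemma 1.** *One has*
$$y_\beta(x)=P(x)+\frac2\alpha e^{ax}\big(\cos\Phi_\beta(x)+\varepsilon(x)\big),\qquad P=\sum_{j\ge0,\ c-j\alpha>-1}(-1)^jp_{c-j\alpha},$$
*where $\varepsilon(x)\to0$ as $x\to\infty$, uniformly in $\beta$. Moreover:*

- *$|\varepsilon(x)|<1$ if $\alpha<3$ and $x\ge\alpha$;*
- *$|\varepsilon(x)|<0.09$ if $\alpha\ge3$ and $x\ge X_\alpha$.*

*If $\beta\le\alpha$ then $P=0$. If $x>\beta>\alpha$ then*
$$0<\big(1-(c_+/x)^\alpha\big)p_c(x)\le P(x)\le p_c(x). \tag{7}$$

*Proof.* By (4), the ratio of consecutive terms of $P$ has modulus at most $(c_+/x)^\alpha$. This gives (7).

Write $\beta=\beta_0+m\alpha$ with $0<\beta_0\le\alpha$ and $m\ge0$ an integer. By (2), $y_\beta=P+(-1)^my_{\beta_0}$. Let $N$ be an integer nearest to $\alpha/2$. Then $|2N\theta-\pi|\le\pi/3$.

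In the Laplace inversion integral for $y_{\beta_0}$, move the contour to the rays $\arg s=\pm2N\theta$ on the Riemann surface of the logarithm. On these rays $s^\alpha>0$, so
$$\left|\frac{e^{xs}s^{\alpha-\beta_0}}{1+s^\alpha}\right|\le e^{-x|s|/2}.$$
The rays therefore contribute at most $2/(\pi x)$. The poles crossed are $s=e^{\pm i(2j-1)\theta}$, $1\le j\le N$. Each contributes $\alpha^{-1}s^{1-\beta}e^{xs}$ to $y_\beta$, and $j=1$ gives the cosine term. Hence
$$|\varepsilon(x)|\le\frac{\alpha}{\pi x}e^{-ax}+\sum_{j=2}^Ne^{-2x\sin(j\theta)\sin((j-1)\theta)}.$$
This tends to $0$. If $\alpha<3$ then $N=1$, and the first bound follows.

Let $\alpha\ge3$ and $x\ge X_\alpha$. The first term is at most $e^{-3/2}/\pi<0.0711$. The term $j=2$ is at most $e^{-L}$, where $L=4X_\alpha\cos\theta\sin^2\theta$. For $3\le\alpha\le8$, $L$ is log-concave in $\theta$, with endpoint values $4.5$ and $4.32\ldots$. For $\alpha\ge8$ it increases with $\alpha$. So $L>4.3$.

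If $3\le j\le N$, then $\alpha\ge5$, $2\theta\le j\theta\le\pi-2\theta$ and $(j-1)\theta\le\pi/2$. Thus $\sin j\theta\ge\sin2\theta$ and $\sin(j-1)\theta\ge\frac2\pi(j-1)\sin\theta$. Altogether,
$$|\varepsilon(x)|<0.0711+e^{-4.3}+\sum_{j\ge3}e^{-2.73(j-1)}<0.0711+0.0136+0.0046<0.09.\qquad\square$$

**Lemma 2.** *Let $\alpha\ge8$, $\beta\ge1$, $n\ge1$, and suppose $d:=\beta-1+n\alpha\le\alpha^2/2$. If $x=\xi_n$, or if $d-1\le x\le\min(\xi_n,\alpha^2/8)$, then $(-1)^ny_\beta(x)>0$.*

*Proof.* Put $r_\pm=p_{d\pm\alpha}(x)/p_d(x)$. It suffices to show $r_++r_-<1$. Indeed, by log-concavity the terms of the series then decrease in modulus on both sides of the $n$-th, so $(-1)^ny_\beta\ge p_d(1-r_+-r_-)$.

Let $\psi=\Gamma'/\Gamma$. From $\log t<\psi(t+1)<\log(t+1)$ and the concavity of the logarithm,
$$r_+\le(x/d)^\alpha(1+\alpha/d)^{-\alpha/2},\qquad r_-\le\Big(\frac{d+1-\alpha/2}{x}\Big)^\alpha.$$
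So $r_+\le(\theta/\omega)^\alpha(1+2/\alpha)^{-\alpha/2}$. Both factors decrease with $\alpha$, and at $\alpha=8$ the product is less than $0.51$.

If $x=\xi_n\ge d$, then $r_-\le e^{-\alpha(\alpha/2-1)/d}\le e^{-3/4}<0.48$. In the other case $r_-\le e^{-\alpha(\alpha/2-2)/x}\le e^{-2}$. $\square$

**Lemma 3.** *For all large integers $K$, the function $E_{\alpha,\beta}$ has exactly $2K$ zeros in $|z|<\xi_{2K}^\alpha$.*

*Proof.* Put $X=\xi_{2K}$. On the upper half of the circle write $z=\zeta^\alpha$ with $\zeta=Xe^{i(\theta-\eta)}$ and $0\le\eta\le\theta$. Put $\tilde\zeta=\zeta e^{-2i\theta}$. The classical asymptotic expansion ([1, §18.1], [12, Chapter 1]) gives, uniformly in $\eta$,
$$\alpha E_{\alpha,\beta}(z)=\zeta^{1-\beta}e^\zeta+\tilde\zeta^{1-\beta}e^{\tilde\zeta}+o(X^{1-\beta}e^{aX}).$$
Here the other exponential terms have exponents of real part at most $X\cos2\theta$, and the algebraic part is $O(1/|z|)$.

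Since $\Phi_\beta(X)=2\pi K$, the right side equals $\zeta^{1-\beta}e^\zeta(1+W+o(1))$, where
$$W=\exp\big(-2\omega X\sin\eta+2i\omega X(1-\cos\eta)\big).$$
As $0\le1-\cos\eta\le\sin\eta$, we have $\Re W\ge-e^{-\pi/2}$. So the factor $1+W+o(1)$ stays in the right half-plane, and it is real at both ends of the half-circle. The argument of $\zeta^{1-\beta}e^\zeta$ increases by $\Phi_\beta(X)=2\pi K$ along the half-circle. Symmetry and the argument principle finish the proof. $\square$

**Lemma 4.** *Let $1\le\beta\le\alpha$. Then $y_\beta>0$ on $(0,\xi_0]$, and $(-1)^ny_\beta(\xi_n)>0$ for $n\ge1$. Each interval $(\xi_{n-1},\xi_n)$ contains exactly one zero of $y_\beta$, and these account for all zeros of $E_{\alpha,\beta}$.*

*Proof.* The first claim follows from (5) and (6). For $n\ge1$ we have $\xi_n\ge\alpha$. The sign at $\xi_n$ is given by Lemma 1 if $\xi_n\ge X_\alpha$, and by Lemma 2 otherwise. So each interval contains a zero, and Lemma 3 leaves room for no others. $\square$

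## 3. A zero in one cell forces a negative value in the next

**Proposition 5.** *Let $\beta>\alpha>2$.*

*(A) If $x>0$ and $\Phi_\beta(x)\in[2k\pi-\theta,2k\pi]$ for an integer $k\ge0$, then $y_\beta(x)>0$.*

*(B) If $y_\beta(x_0)=0$ with $x_0\in I_k$, then $y_\beta(x')<0$ at the point $x'\in I_{k+1}$ given by*
$$x'=x_0+2\pi/\omega\quad\text{if }\alpha<3,\qquad x'=\xi_{2k+1}\quad\text{if }\alpha\ge3.$$

*(C) If $\alpha<3$, $x>0$ and $y_\beta(x)\le0$, then $\cos\Phi_\beta(x)<0$.*

We use the following classical fact, which follows by comparing consecutive half-periods.

**(S)** If $g$ is positive, strictly decreasing and integrable on $(0,T)$, where $0<T\le\infty$, then $\int_0^Tg(v)\sin\omega v\,dv>0$.

### Proof for $2<\alpha<3$

For $1<\alpha<3$ and $0<b<\alpha+1$, collapsing the Laplace inversion contour onto the negative axis gives the standard formula (compare [4, 14])
$$y_b(x)=\frac2\alpha e^{ax}\cos\Phi_b(x)+R_b(x), \tag{8}$$
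$$R_b(x)=\frac1\pi\int_0^\infty e^{-xr}\,r^{\alpha-b}\,\frac{\sin\pi(b-\alpha)+r^\alpha\sin\pi b}{r^{2\alpha}+2r^\alpha\cos\pi\alpha+1}\,dr.$$
For $b=1$ and $2<\alpha<3$ the numerator is $\sin\pi\alpha>0$. So $R_1$ is CM, with $R_1(0+)=1-2/\alpha$.

Put $u=e^{-ax}y_\beta$ and $F=u''+\omega^2u$. Since $\beta>2$, we have $u(0)=u'(0)=0$ and $F$ is locally integrable. Therefore
$$u(x)=\frac1\omega\int_0^x\sin\omega(x-t)\,F(t)\,dt. \tag{9}$$
The Laplace transform of $F$ is
$$H(s)=\frac{(s^2+\omega^2)(s+a)^{\alpha-\beta}}{1+(s+a)^\alpha}.$$
By (8) with $b=1$,
$$-\frac{H'(s)}{H(s)}=\frac{\beta-\alpha}{s+a}+\frac{\alpha(s+a)^{\alpha-1}}{1+(s+a)^\alpha}-\frac{2s}{s^2+\omega^2}=\int_0^\infty e^{-sx}\kappa(x)\,dx,$$
where $\kappa(x)=e^{-ax}(\beta-\alpha+\alpha R_1(x))$. Hence, for $s\ge0$,
$$H(s)=H(0)\exp\Big(-\int_0^\infty(1-e^{-sx})\frac{\kappa(x)}x\,dx\Big).$$

The function $\kappa$ is positive and decreasing. So $F/H(0)$ is the density of a self-decomposable law. Every self-decomposable law is unimodal (Yamazato [17]). Since $F$ is analytic on $(0,\infty)$, there is $M\ge0$ such that $F$ is positive, strictly increasing on $(0,M)$ and strictly decreasing on $(M,\infty)$.

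By (9) and (S), $u>0$ on $(0,M]$. Next, $H(i\omega)=\frac{2i\omega}\alpha e^{-i\theta(\beta-1)}$, so
$$\frac1\omega\int_0^\infty\sin\omega(x-t)\,F(t)\,dt=\frac2\alpha\cos\Phi_\beta(x).$$
For $x\ge M$, (9) and (S) now give
$$u(x)-\frac2\alpha\cos\Phi_\beta(x)=\frac1\omega\int_0^\infty F(x+v)\sin\omega v\,dv>0,$$
$$u(x)-u(x+2\pi/\omega)=\frac1\omega\int_0^{2\pi/\omega}F(x+v)\sin\omega v\,dv>0.$$
The first inequality proves (C), and (A) follows because $\theta<\pi/2$. The second proves (B). $\square$

### Proof of (A) for $\alpha\ge3$

By (5) we may assume $x>\beta$. If $x\ge X_\alpha$, Lemma 1 applies with $P>0$ and $\cos\Phi_\beta\ge1/2$.

Otherwise $\alpha>8$ and $\beta<x<\alpha^2/8$. By (6), $x>\xi_0$, so $k\ge1$. With $d=\beta-1+2k\alpha$ we have $d-1\le x\le\xi_{2k}$. In particular $d\le\alpha^2/2$, and Lemma 2 applies. $\square$

### Proof of (B) for $\alpha\ge3$

Let $d=\beta-1+(2k+1)\alpha$. If $\alpha>8$ and $d\le\alpha^2/2$, Lemma 2 gives the result. In all other cases $x_0>X_\alpha$. Indeed, $x_0>\beta>\alpha$ by (5), and if $\alpha>8$ then
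$$x_0>d-3\alpha>\alpha^2/2-3\alpha>\alpha^2/8.$$

Put $Q(x)=\frac\alpha2e^{-ax}p_c(x)$. By Lemma 1 it suffices to prove $Q(x')<0.91$. The same lemma, applied at $x_0$, gives
$$\cos\Phi_\beta(x_0)<0.09,\qquad\big(1-(c_+/x_0)^\alpha\big)Q(x_0)<1.09. \tag{10}$$
Thus $\Phi_\beta(x_0)-2\pi(k-1)$ lies in $(1.48,\,2\pi-1.48)$. It follows that
$$x_0>\frac\theta\omega(c+1.47\alpha),\qquad x'-x_0>\frac{4.6}\omega. \tag{11}$$
Set $\lambda=(1+1/\alpha)/a$. Since $-\log a\ge\theta^2/2$,
$$\log\lambda\ge\frac1\alpha+\frac{\pi^2-1}{2\alpha^2}. \tag{12}$$

*Step 1: $x_0>\lambda c$.* Suppose not. Then $c>0$, and (11) gives
$$1.47\alpha<c\Big[\Big(1+\frac1\alpha\Big)\frac{\tan\theta}\theta-1\Big]<\frac{3.62\,c}\alpha.$$
For the last inequality, note that $\alpha$ times the bracket equals $\frac\pi\theta\big(\frac{\tan\theta}\theta-1\big)+\frac{\tan\theta}\theta$. This increases with $\theta$ and is less than $3.62$ at $\theta=\pi/3$. So $v:=c/\alpha^2>0.4$, and $c>3.6$.

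Stirling's bound $\Gamma(c+1)\le\sqrt{2\pi c}\,(c/e)^ce^{1/(12c)}$ gives
$$Q(x_0)\ge\frac{e^{\ell(x_0)-1/43}}{2\sqrt{2\pi v}},\qquad\ell(x)=c+c\log(x/c)-ax.$$
The function $\ell$ is concave and $c<x_0\le\lambda c$. We have $\ell(c)=(1-a)c\ge4.5v$, and $\ell(\lambda c)\ge4.4v$ by (12). Hence $\ell(x_0)\ge4.4v$. Also, (11) and Bernoulli's inequality give $(x_0/c)^\alpha\ge1+1.47/v$. Therefore
$$\big(1-(c/x_0)^\alpha\big)Q(x_0)\ge\frac{1.47}{v+1.47}\cdot\frac{e^{4.4v-1/43}}{2\sqrt{2\pi v}}.$$
The right side increases for $v\ge0.4$ and exceeds $1.4$ at $v=0.4$. This contradicts (10).

*Step 2: decay of $Q$.* By Step 1 and (12), $(c_+/x_0)^\alpha<1/e$. So $Q(x_0)<1.09/0.63$ by (10). For $x\ge x_0$,
$$\frac{Q'(x)}{Q(x)}=\frac cx-a\le-\frac a{\alpha+1}.$$
Moreover $\dfrac{a}{(\alpha+1)\omega}=\dfrac{\theta\cot\theta}{\pi+\theta}\ge\dfrac1{4\sqrt3}$. Using (11),
$$Q(x')\le e^{-4.6/(4\sqrt3)}Q(x_0)<0.52\cdot\frac{1.09}{0.63}<0.9.\qquad\square$$

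## 4. Proof of Theorem 1

**Step 1. For $\beta\ge1$, all positive zeros of $y_\beta$ lie in cells, and each cell contains at most two.**

For $\beta\le\alpha$ this is Lemma 4. Let $\beta>\alpha$, and assume the claim for $\beta-1$. Recall that $y_\beta'=y_{\beta-1}$ and $\Phi_{\beta-1}=\Phi_\beta+\theta$. By (A), $y_\beta$ is positive at the ends of every cell.

Suppose $y_\beta$ has a positive zero with $\Phi_\beta\le0$. By (A), $\Phi_\beta<-\theta$ there. Since $y_\beta(0)=0$, Rolle's theorem gives a positive zero of $y_{\beta-1}$ with $\Phi_{\beta-1}<0$, a contradiction.

Suppose $I_k(\beta)$ contains more than two zeros. By parity it contains at least four. By (A) they satisfy $2\pi(k-1)<\Phi_\beta<2\pi k-\theta$, so they lie in $I_k(\beta-1)$. Then $y_{\beta-1}$ has at least three zeros in $I_k(\beta-1)$, again a contradiction.

**Step 2. Each cell loses its zeros at exactly one value of $\beta$.**

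For $\beta\ge\alpha$ let $\mu_k(\beta)$ be the minimum of $y_\beta$ on the closure of $I_k(\beta)$. This function is continuous, and $\mu_k(\alpha)<0$ by Lemma 4. By Step 1, the cell contains two simple zeros if $\mu_k<0$, one double zero if $\mu_k=0$, and no zero if $\mu_k>0$.

Suppose $\mu_k(\beta)=0$, and let $x_*$ be the double zero. No earlier cell contains a zero, since otherwise repeated use of (B) would give $\mu_k(\beta)<0$. So $x_*$ is the first positive zero, and $y_\beta\ge0$ on $(0,\xi_{2k}+\delta]$ for some $\delta>0$.

The integral formula in (2) then gives $\mu_k(\beta+h)>0$ for small $h>0$. By (3), $\partial_\beta y_\beta(x_*)>0$, so $\mu_k(\beta-h)<0$ for small $h>0$. Thus $\mu_k$ passes strictly from negative to positive at each of its zeros. It therefore has at most one zero.

Now let $\beta\to\infty$ with $k$ fixed. Uniformly on the cell, $c/x\to\nu:=\omega/\theta\in(a,1)$. By (7) and Stirling's formula,
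$$x^{-1}\log P(x)\to\nu(1-\log\nu)>a.$$
Lemma 1 shows that $\mu_k(\beta)>0$ for large $\beta$. So $\mu_k$ has exactly one zero, which we call $B_k$. This proves (c), and (b) for $\beta\ge1$.

By (B), $\mu_{k+1}(B_k)<0$, so $B_k<B_{k+1}$. For fixed $\beta$, Lemma 1 gives $y_\beta(\xi_{2k-1})<0$ for large $k$. Hence $B_k\to\infty$.

**Step 3. Counting.**

Let $\beta\ge1$ and let $K$ be large. By Lemma 3 there are $2K$ zeros in $|z|<\xi_{2K}^\alpha$. By (c), exactly $2\,\#\{k\le K:\beta\le B_k\}$ of them are real. This proves (a) for $\beta\ge1$.

Finally let $0<\beta<1$. The function $E_{\alpha,\beta+1}$ has order $1/\alpha<1$, and by Lemma 4 it has only simple negative zeros $-t_n$. The identity $E_{\alpha,\beta}=\beta E_{\alpha,\beta+1}+\alpha zE'_{\alpha,\beta+1}$ gives
$$\frac{E_{\alpha,\beta}(z)}{zE_{\alpha,\beta+1}(z)}=\frac\beta z+\alpha\sum_n\frac1{z+t_n}.$$
The right side has non-zero imaginary part off $\mathbb R$, and negative derivative on $\mathbb R$ away from its poles. Also $E_{\alpha,\beta}(-t_n)\ne0$. So all zeros of $E_{\alpha,\beta}$ are real and simple. $\square$

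## 5. Proof of Theorem 2

### Part (a)

Regard $y=y_\beta(x)$ as an analytic function of $(\alpha,\beta,x)$. Let $\beta=B_k(\alpha)$, let $x_*$ be the double zero, and put
$$J_i=\int_0^{x_*}\frac{y_\beta(t)}{(x_*-t)^i}\,dt>0,\qquad i=1,2.$$
At $x_*$ we have $\partial_xy=0$, $\partial_x^2y>0$ and $\partial_\beta y=J_1$. By the implicit function theorem, the system $y=\partial_xy=0$ can be solved for $(\beta,x)$ analytically in $\alpha$. The solution stays in the $k$-th cell, so its $\beta$-component is $B_k$ by Theorem 1(c).

The same argument applies at $(\alpha,\beta,x)=(2,3,2\pi k)$, where $y=1-\cos x$ and $\Phi_\beta=(2k-1)\pi$. This gives the continuation across $\alpha=2$, with $B_k(2)=3$.

Termwise differentiation shows that
$$\alpha\,\partial_\alpha y=\partial_\beta\big[x\,y_{\beta-1}-(\beta-1)y_\beta\big].$$
By (3) and an integration by parts, $\partial_\beta y_{\beta-1}(x_*)=-J_2$. Since $x_*J_2>J_1$, we obtain for $\alpha\ge2$
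$$\alpha B_k'(\alpha)=B_k(\alpha)-1+\frac{x_*J_2}{J_1}>B_k(\alpha). \tag{13}$$
So $B_k/\alpha$ is strictly increasing. In particular,
$$B_1(\alpha)>3\alpha/2>\alpha+1\qquad(\alpha>2). \tag{14}$$

### Part (b)

Put $\tau_j=\Gamma(\beta+(j+1)\alpha)/\Gamma(\beta+j\alpha)$. For $j\ge1$,
$$\lambda_j:=\log\frac{\tau_j}{\tau_{j-1}}=\alpha^2\int_{-1}^1(1-|v|)\,\psi'\big(\beta+(j+v)\alpha\big)\,dv>\frac{\alpha^2}{\beta+j\alpha}, \tag{15}$$
by $\psi'(t)>1/t$ and Jensen's inequality.

If $1\le\beta\le\alpha^2/\log4-\alpha$, then $\tau_1>4\tau_0$. Hence
$$\Gamma(\beta)E_{\alpha,\beta}(-2\tau_0)<1-2+4\tau_0/\tau_1<0.$$
By (4), $2\tau_0<\tau_1<\xi_2^\alpha$. So (1) gives $\beta<B_1$. This proves the lower bound.

Now put $\beta=\sigma\alpha^2$, with $\sigma$ in a compact subset of $(0,\infty)$, and define
$$G_\alpha(\sigma,r)=\Gamma(\beta)E_{\alpha,\beta}(-r\tau_0)=\sum_{n\ge0}(-r)^ne^{-\Lambda_n},\qquad\Lambda_n=\sum_{j=1}^{n-1}(n-j)\lambda_j.$$
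From (15) and the expansions of $\psi'$ and $\psi''$ at infinity,
$$\Lambda_n=\frac1\sigma\binom n2-\frac1{\alpha\sigma^2}\binom{n+1}3+O(n^4\alpha^{-2}),$$
and this expansion may be differentiated in $\sigma$. Also $\lambda_j\ge1/(\sigma+j)$, so $\Lambda_n/n\to\infty$ uniformly in $\alpha$ and $\sigma$. We may therefore sum termwise. With $q=e^{-1/\sigma}$, put
$$G=\sum_n(-r)^nq^{\binom n2}=\Theta(q,-r/q),$$
$$S_2=\sum_n\binom n2(-r)^nq^{\binom n2},\qquad S_3=\sum_n\binom{n+1}3(-r)^nq^{\binom n2}.$$
Then, locally uniformly,
$$G_\alpha=G+\frac{S_3}{\alpha\sigma^2}+O(\alpha^{-2}), \tag{16}$$
and $(G_\alpha,\partial_rG_\alpha)=(G,\partial_rG)+O(1/\alpha)$ locally in $C^1$.

The solutions of $G=\partial_rG=0$ are the points $(\sigma_j,r_j)=(1/\log(1/q_j),-q_jw_j)$. They are non-degenerate, because at these points
$$\partial_\sigma G=\frac{S_2}{\sigma^2}=\frac{r^2\,\partial_r^2G}{2\sigma^2}\ne0.$$
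So for large $\alpha$ the system $G_\alpha=\partial_rG_\alpha=0$ has a unique solution near $(\sigma_j,r_j)$. It lies at distance $O(1/\alpha)$ and depends continuously on $\alpha$. By (16), its first coordinate is
$$\sigma=\sigma_j-\frac1\alpha\frac{S_3}{S_2}(\sigma_j,r_j)+O(\alpha^{-2})=\sigma_j-\frac{d_j}\alpha+O(\alpha^{-2}),$$
where we used $\binom{n+1}3=\binom n2+\binom n3$.

By Theorem 1, $\sigma\alpha^2=B_{k(j)}(\alpha)$, where $k(j)$ is the index of the cell containing the double zero. By continuity, this index does not depend on large $\alpha$. The map $j\mapsto k(j)$ is strictly increasing. It remains to show that it is onto, for then $k(j)=j$.

Fix $m$. Then $\alpha^2/\log4-\alpha<B_m\le B_{k(m)}=O(\alpha^2)$. By (4), the double zero at $\beta=B_m$ satisfies $r\le(\xi_{2m}/\beta)^\alpha=O(1)$. So along a sequence $\alpha\to\infty$ these solutions converge to some $(\sigma_j,r_j)$. Local uniqueness gives $m=k(j)$.

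### Part (c)

By Bernstein's theorem, $s^{\alpha-\beta}/(1+s^\alpha)$ is CM exactly when $y_\beta\ge0$.

Let $\alpha<2$ be close to $2$, let $\beta=B_1(\alpha)$, and let $x_*$ be the double zero near $2\pi$. By (13), $B_1'(2)>1$, so $2<\beta<\alpha+1$. By (5) and $C^2$-closeness to $1-\cos x$ on $[2,7]$, we have $y_\beta>0$ on $(0,x_*)$.

For these parameters, (8) gives $R_\beta(x)=\int_0^\infty e^{-xr}\rho(r)\,dr$ with $\rho>0$. With $u=e^{-ax}y_\beta$, the function
$$F=u''+\omega^2u=\int_0^\infty e^{-x(r+a)}\big((r+a)^2+\omega^2\big)\rho(r)\,dr$$
is therefore positive and strictly convex. Since $u(x_*)=u'(x_*)=0$,
$$u(x)=\frac1\omega\int_{x_*}^x\sin\omega(x-t)\,F(t)\,dt.$$
If $F'(x_*)\le0$, then $F$ decreases on $(0,x_*)$, and (S) gives $u(0)>0$, which is false. So $F$ increases on $[x_*,\infty)$, and (S) gives $u>0$ on $(x_*,\infty)$.

Thus $y_\beta$ is non-negative and has a positive zero. By (2), $y_b>0$ for all $b>\beta$. If $y_b\ge0$ for some $b<\beta$, then (2) would give $y_\beta(x_*)>0$, which is false. $\square$

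## 6. Proof of Theorem 3

Conditions 1 and 2 are equivalent by Theorem 1. As observed in [2], condition 2 gives the product $\Gamma(\beta)E_{\alpha,\beta}(z)=\prod_n(1+z/t_n)$ with $t_n>0$, and conditions 3 and 4 follow factor by factor.

For the converses, put $f(t)=E_{\alpha,\beta}(-t)$ and let $t_1=x_1^\alpha$ be its first positive zero. Each of conditions 3 and 4 implies that $f$ is log-concave on $[0,t_1)$:

- Under condition 4, this follows from $|f(t+i\eta)|^2=f^2+\eta^2(f'^2-ff'')+O(\eta^4)$.
- Under condition 3, $1/E_{\alpha,\beta}$ is the Laplace transform of a positive measure. Such a transform is singular at its abscissa of convergence [15, Chapter II, §5]. So it converges on $(-t_1,\infty)$ and is log-convex there.

Assume this log-concavity, and suppose that $\beta>B_1$. Put $\gamma=\beta-\alpha$. By (14), $\gamma>1$. Note that $\Phi_\gamma=\Phi_\beta+\pi$. The cell $I_1(\beta)$ contains no zero, so
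$$x_1>\xi_2(\beta)=\xi_3(\gamma).$$

By log-concavity, $f'/f\le f'(0)/f(0)=-1/\tau_0$ on $[0,t_1)$, where $\tau_0=\Gamma(\beta+\alpha)/\Gamma(\beta)$. So $tf(t)$ is non-increasing on $[\tau_0,t_1]$, and
$$E_{\alpha,\gamma}(-t)=\frac1{\Gamma(\gamma)}-tf(t)$$
is non-decreasing there. By (4), $\tau_0<\xi_2(\gamma)^\alpha$. By Lemma 4 or (A), $y_\gamma(\xi_2(\gamma))>0$. Hence
$$y_\gamma>0\quad\text{on }[\xi_2(\gamma),x_1]. \tag{17}$$

On the other hand, $y_\beta$ is a fractional integral of $y_\gamma$ and vanishes at $x_1$. So $y_\gamma$ has a zero in $(0,x_1)$. By (17) and Theorem 1(c), this zero lies in $I_1(\gamma)$.

If $\gamma\le\alpha$ or $\alpha\ge3$, then Lemma 4 or (B) gives $y_\gamma(\xi_3(\gamma))<0$. This contradicts (17).

If $\gamma>\alpha$ and $\alpha<3$, then (B) gives $x'\in I_2(\gamma)$ with $y_\gamma(x')<0$. By (C), $\Phi_\gamma(x')<7\pi/2$. Applying (C) to $y_\beta$ gives $\Phi_\beta(x_1)>5\pi/2$, that is, $\Phi_\gamma(x_1)>7\pi/2$. So $\xi_2(\gamma)<x'<x_1$, which again contradicts (17).

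Therefore $\beta\le B_1(\alpha)$. $\square$

## References

1. A. Erdélyi et al., *Higher Transcendental Functions*, Vol. III, McGraw-Hill, 1955.
2. R. Garrappa, S. Gerhold, M. Popolizio, T. Simon, On some inequalities for the two-parameter Mittag-Leffler function in the complex plane, *J. Math. Anal. Appl.* 551 (2025), 129588.
3. R. Gorenflo, A. A. Kilbas, F. Mainardi, S. Rogosin, *Mittag-Leffler Functions, Related Topics and Applications*, 2nd ed., Springer, 2020.
4. R. Gorenflo, F. Mainardi, Fractional oscillations and Mittag-Leffler functions, preprint, 1996.
5. J. W. Hanneken, B. N. N. Achar, D. M. Vaught, An alpha-beta phase diagram representation of the zeros and properties of the Mittag-Leffler function, *Adv. Math. Phys.* (2013).
6. Z. Kabluchko, A. Marynych, Real-rootedness of $\sum_{k=0}^n\binom nk^\gamma z^k$ and $\sum_{k=0}^\infty z^k/(k!)^\gamma$, arXiv:2611.40129.
7. V. P. Kostov, On the zeros of a partial theta function, *Bull. Sci. Math.* 137 (2013); see also arXiv:1504.01524, §1.
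8. V. P. Kostov, B. Shapiro, Hardy–Petrovitch–Hutchinson's problem and partial theta function, *Duke Math. J.* 162 (2013).
9. I. V. Ostrovskii, I. N. Peresyolkova, Nonasymptotic results on distribution of zeros of the function $E_\rho(z,\mu)$, *Anal. Math.* 23 (1997), 283–296.
10. G. Pólya, Bemerkung über die Mittag-Lefflerschen Funktionen $E_\alpha(z)$, *Tôhoku Math. J.* 19 (1921).
11. A. Yu. Popov, On the Ostrovskii–Peresyolkova conjecture about zeros of the Mittag-Leffler functions, *Proc. Steklov Inst. Math.* (2001), suppl. 1, S167–S182.
12. A. Yu. Popov, A. M. Sedletskii, Distribution of roots of Mittag-Leffler functions, *J. Math. Sci.* 190 (2013), 209–409.
13. A. V. Pskhu, On the real zeros of functions of Mittag-Leffler type, *Mat. Zametki* 77 (2005), 592–599.
14. T. Simon, Mittag-Leffler functions and complete monotonicity, *Integral Transforms Spec. Funct.* 26 (2015), 36–50.
15. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1946.
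16. A. Wiman, Über die Nullstellen der Funktionen $E_\alpha(x)$, *Acta Math.* 29 (1905), 217–234.
17. M. Yamazato, Unimodality of infinitely divisible distribution functions of class $L$, *Ann. Probab.* 6 (1978), 523–531.
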